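\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\EF}{\mathrm{EF}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\expspace}[1]{\ensuremath{#1}\textsf{-EXPSPACE}}
\newcommand{\exptime}[1]{\ensuremath{#1}\textsf{-EXPTIME}}
\newcommand{\dia}[2]{\langle #1\rangle_{#2}\,}
\newcommand{\bx}[2]{[#1]_{#2}\,}
\newcommand{\code}{\mathrm{code}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Has}{\mathsf{Has}}
\newcommand{\blank}{\square}

\title{Branching-Time Model Checking of Multi-Pushdown Systems is Hard:
A Proof without Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Branching-Time Model Checking of Multi-Pushdown Systems}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider multi-pushdown systems with a bounded number of context switches,
a standard model of concurrent recursive programs. Atig, Bouajjani, Narayan
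Kumar and Saivasan proved that model checking these systems against the
$\{\EF,\EX\}$ fragment of CTL is non-elementary, with a tower whose height is
linear in the context bound. We give a short, self-contained proof of their
theorem. It treats the two stacks as the two axes of a computation table, and
uses one inductive formula, which says that one set is included in another.
It needs no counters, no successor test, no copying between stacks, and no
check that the stack contents are well formed. The resulting bound is also
stronger. With $k+4$ contexts the problem is \expspace{k}-hard, for two stacks
and with $\EF$ as the only temporal operator, by a reduction that is
polynomial in $k$.
\end{abstract}

\section{Introduction}

A program with several recursive threads is naturally modeled by a finite
control with one stack for each thread. Two stacks can simulate a tape, so
such multi-pushdown systems (MPDSs) can be analyzed only under some
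restriction on their runs. Qadeer and Rehof \cite{QaRe05} showed that
reachability is decidable if a run may change the stack it works on only a
bounded number of times. La Torre, Madhusudan and Parlato \cite{ToMaPa07}
extended this to runs with a bounded number of phases, and Seth \cite{Se09}
solved parity games under the latter restriction, in non-elementary time.

Atig, Bouajjani, Narayan Kumar and Saivasan \cite{ABKS12} showed that this
cost is already present for bounded context switching and the $\{\EF,\EX\}$
fragment of CTL. They simulate a Turing machine whose space is a tower of
height $k$, using $2k+4$ context switches and a formula of size exponential
in $k$. Their proof builds on work of Walukiewicz \cite{Wa00} and of Cachat
and Walukiewicz \cite{CaWa07}, and it numbers the tape cells with the nested
counters of Stockmeyer \cite{St74}. It implements tests for the minimum,
maximum, equality, successor and validity of counters, and then six further
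tests on configurations. Some of these have to copy a word from one stack to
the other, by guessing the copy and verifying it.

Two related lower bounds are known. G\"oller and Lin \cite{GoLi12} proved that
EF logic is non-elementary on asynchronous products of pushdown systems. Meyer
and van der Wall \cite{MeWa20} proved that parity games with $c\geq 3$
contexts are \exptime{(c-2)}-complete. To our knowledge, these proofs also
rest on words indexed in the style of Stockmeyer.

In this paper we prove the theorem of \cite{ABKS12}, with $k+3$ context
switches and a formula of polynomial size. The proof has two ideas. The first
is that a position on stack~1 together with a position on stack~2 is a point
of a grid, and that one reaches the next column or the next row by popping.
Any family of formulas labels the points of this grid, and a simple formula
says that the labeling contains an accepting computation. This is sound
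\emph{whatever the stacks hold}, so no encoding has to be validated. The second
idea concerns the converse, where we are free to choose the stack contents.
The columns need addresses, but the grid already supplies their order, so the
addresses only have to be tested for equality. We use nested sets, with all
sets of one level having the same size. Equality is then the same as
inclusion, which costs one context switch for each level.

Several ingredients come from earlier work. We follow \cite{Wa00,ABKS12} in
letting a formula call subroutines that inspect the stacks, and we write these
calls with the modalities of dynamic logic \cite{FiLa79}. Choosing a position
on each stack independently and then comparing addresses is from
\cite{ABKS12}. Nested encodings with short recursive equality tests appear in
\cite{FrGr04,DGKS07}, and in \cite{GJL15} for products of modal logics. Sets of
equal size form the familiar antichain of Sperner, and viewing a product of
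two linear orders as a grid is standard in many-dimensional modal logic
\cite{GKWZ03}. Our contribution is to combine these so that arithmetic and
validation both disappear. The proof relies only on textbook facts about
Turing machines.

\section{Preliminaries}

We use the model of \cite{ABKS12}, and need it only with two stacks.

\begin{definition}
An \emph{MPDS} $A$ has a finite set of states with an initial state $q_0$, a
finite stack alphabet $\Gamma$, and a finite set of transitions. A transition
leads from one state to another. It is either \emph{internal}, or it
\emph{pops} a given letter from a given stack, or it \emph{pushes} a given
letter on a given stack whose top is a given letter or the bottom marker.
\end{definition}

A configuration is written $q(\gamma_1,\gamma_2)$, with
$\gamma_1,\gamma_2\in\Gamma^*$. The top of a stack is on the left, and the
bottom marker is omitted. The initial configuration is
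$q_0(\varepsilon,\varepsilon)$. An unconditional push stands for one
transition for each possible top symbol. For $s\in\{1,2\}$ we write $\bar s$
for the other stack.

\begin{definition}
A run is a \emph{$c$-context run} if it can be cut into $c$ possibly empty
segments, each of which accesses at most one stack. An MPDS is
\emph{$c$-bounded} if all its runs from the initial configuration are
$c$-context runs.
\end{definition}

Let $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$. The class \expspace{k}
consists of the languages decidable in space $\exp_k(P(n))$ for some
polynomial $P$. By Savitch's theorem, deterministic and nondeterministic
machines give the same class.

\section{MPDSs, EF and model checking}

\subsection{The logic EF}

Our formulas belong to the following fragment of CTL, where $q$ is a state:
\[
  \alpha ~::=~ q \mid \neg\alpha \mid \alpha\land\alpha \mid \EF\alpha .
\]
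The formula $q$ holds at the configurations with state $q$, and $\EF\alpha$
holds at those from which a configuration satisfying $\alpha$ is reachable.
The \emph{$c$-context model checking problem} asks whether the initial
configuration of $A$ satisfies $\alpha$ when only $c$-context runs from that
configuration are allowed. All the systems we construct are $c$-bounded. For
them the restriction removes nothing, and we simply write $A\models\alpha$.

\begin{theorem}\label{thm:main}
For every $k\geq 1$, the $(k+4)$-context model checking problem is
\expspace{k}-hard under polynomial-time reductions. This holds for
$(k+4)$-bounded MPDSs with two stacks, and for formulas whose only temporal
operator is $\EF$.
\end{theorem}

The main theorem of \cite{ABKS12} follows, with a tower of height $c-5$.

\begin{corollary}
Fix $c\geq 5$ and a polynomial $P$. The $c$-context model checking problem
cannot be solved in space, and hence not in time,
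$\exp_{c-5}(P(|A|+|\alpha|))$.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{thm:main} with $k=c-4$ would give
$\expspace{k}\subseteq\expspace{(k-1)}$, contrary to the space hierarchy
theorem. \qed
\end{proof}

The rest of this section proves Theorem~\ref{thm:main}.

\subsection{Coding Stack Properties using MPDSs and EF formulae}

We first set up a notation for subroutines that only pop.

\begin{definition}
\emph{Tests} are given by
\[
  \varphi ~::=~ \top \mid \neg\varphi \mid \varphi\land\varphi \mid
  \dia{L}{s}\varphi ,
\]
where $s\in\{1,2\}$ and $L\subseteq\Gamma^*$ is given by a finite automaton.
A test is evaluated on a pair $(\gamma_1,\gamma_2)$ of stack contents. The
test $\dia{L}{s}\varphi$ holds if some prefix of $\gamma_s$ that belongs to
$L$ can be removed so that the resulting pair satisfies $\varphi$.
\end{definition}

We write $\bx{L}{s}\varphi$ for $\neg\dia{L}{s}\neg\varphi$, and use $\lor$
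and $\rightarrow$ as usual. A test has \emph{type $(s,c)$} if, along every
branch of its syntax tree, the stack indices of the modalities form a word in
$s^*\,\bar s^*\,s^*\cdots$, with $c$ starred factors.

\begin{lemma}\label{lem:compile}
From a test $\varphi$ of type $(2,c)$, $c\geq1$, one can compute in polynomial
time a $(c+1)$-bounded MPDS $A$ and a formula $\alpha$ such that
$A\models\alpha$ iff some pair of stack contents satisfies $\varphi$.
\end{lemma}

\begin{proof}
Take a state $q_\psi$ for each node $\psi$ of the syntax tree of $\varphi$,
and connect it to $q_\chi$ for each child $\chi$ of $\psi$. If $\psi$ is a
negation or a conjunction, the connection is an internal transition. If
$\psi=\dia{L}{s}\chi$, it is a fresh copy of the automaton for $L$, which pops
each letter it reads from stack $s$. Internal transitions lead from $q_\psi$
to the initial states of this copy, and from its accepting states to $q_\chi$.
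Define $\alpha_\psi=\EF(q_\psi\land\beta_\psi)$, where
\[
  \beta_\top=q_\top,\qquad
  \beta_{\neg\chi}=\neg\alpha_\chi,\qquad
  \beta_{\chi\land\chi'}=\alpha_\chi\land\alpha_{\chi'},\qquad
  \beta_{\dia{L}{s}\chi}=\alpha_\chi .
\]
The only runs from $q_\psi$ to $q_\chi$ are those that cross their connection
once. So, by induction on $\psi$, the configuration
$q_\psi(\gamma_1,\gamma_2)$ satisfies $\beta_\psi$ iff $(\gamma_1,\gamma_2)$
satisfies $\psi$.

Now add states $q_0$ and $q_1$, with loops that push arbitrary letters on
stack~1 and stack~2 respectively, and internal transitions
$q_0\to q_1\to q_\varphi$. The system can reach $q_\varphi$ with any pair of
stack contents, so $\alpha=\alpha_\varphi$ is as required. A run pushes on
stack~1, pushes on stack~2, and then follows one branch of $\varphi$. Its
accesses therefore lie in $1^*\,2^*\,1^*\cdots$, with $c+1$ factors. \qed
\end{proof}

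\subsection{Nested Sets}

Fix $k\geq 1$ and $n\geq 2$, and let $E_h=\exp_h(n)$.

\begin{definition}
The sets $D_h$ of \emph{level $h$ addresses}, for $1\leq h\leq k$, are
\[
  D_1=\{0,1\}^{n+1},\qquad D_{h+1}=\{X\subseteq D_h : |X|=E_h\}.
\]
\end{definition}

There are at least $2E_h$ addresses of level $h$. This is clear for $h=1$, and
since $E_h\geq4$, induction gives
\begin{equation}\label{eq:count}
  |D_{h+1}| ~\geq~ \binom{2E_h}{E_h} ~=~ \prod_{i=1}^{E_h}\frac{E_h+i}{i}
  ~\geq~ 4\cdot 2^{E_h-1} ~=~ 2E_{h+1}.
\end{equation}

A level $h$ address is written over the alphabet
$\Gamma_h=\{0,1,\#_2,\dots,\#_h\}$. For $x\in D_1$ let $\code(x)=x$. For
$X=\{x_1,\dots,x_e\}\in D_{h+1}$, listed in some fixed order, let
\[
  \code(X)=\#_{h+1}\,\code(x_1)\cdots\#_{h+1}\,\code(x_e).
\]
A stack over an alphabet $\Gamma\supseteq\Gamma_k$ \emph{shows} $x\in D_h$ if
its longest prefix over $\Gamma_h$ is $\code(x)$.

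\subsubsection{Implementing equality.}
Let $S_h=\Gamma_h^*\,\#_h$ for $h\geq2$, and define
\begin{align*}
  \Eq_1^s &= \bigwedge_{0\leq i\leq n}\ \bigwedge_{b\in\{0,1\}}
     \bx{\{0,1\}^i\,b}{s}\dia{\{0,1\}^i\,b}{\bar s}\top ,\\
  \Eq_{h+1}^s &= \bx{S_{h+1}}{s}\dia{S_{h+1}}{\bar s}\Eq_h^{\bar s}.
\end{align*}

\begin{lemma}\label{lem:eq}
The test $\Eq_h^s$ has type $(s,h+1)$. If both stacks show level $h$
addresses, then it holds iff these addresses are equal.
\end{lemma}

\begin{proof}
\emph{Base case.} The test $\Eq_1^s$ has type $(s,2)$, and says that the two
stacks agree in each of their first $n+1$ bits.

\emph{Induction.} The inner modality of $\Eq_{h+1}^s$ acts on the stack with
which $\Eq_h^{\bar s}$ begins, so the type is $(s,h+2)$. Suppose that stack
$s$ shows $X\in D_{h+1}$ and stack $\bar s$ shows $Y\in D_{h+1}$. The prefixes
of stack $s$ that lie in $S_{h+1}$ are exactly those that end at a marker
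$\#_{h+1}$ of $\code(X)$. After such a prefix is popped, the stack shows an
element of $X$, and every element arises in this way. The same holds for $Y$.
By the induction hypothesis, $\Eq_{h+1}^s$ thus says that every element of $X$
equals some element of $Y$. As $|X|=|Y|$, this means $X=Y$. \qed
\end{proof}

The lemma says nothing about stacks that do not show addresses. We shall use
its second claim only on stacks that we have filled ourselves.

\subsection{Turing Machines and Tables}

Let $M$ be a deterministic one-tape Turing machine with blank $\blank$, in
which a halting configuration repeats forever. Its input $w$ occupies the
cells $1,\dots,\ell$, and the head starts at cell $1$. We treat the empty input
as a single blank, and assume $n\geq\ell$. We say that $M$ \emph{accepts $w$ in
space $E$} if it accepts without moving its head out of the cells
$1,\dots,E$.

Let $\Sigma$ be the set of possible contents of a cell: a tape letter, paired
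with the state if the head is there. Let $F\subseteq\Sigma$ consist of the
pairs with an accepting state, and let $\sigma_i\in\Sigma$ be the initial
content of cell $i$. Thus $\sigma_i=\blank$ for $i=0$ and for $i>\ell$. The
transition table of $M$ gives a function $f:\Sigma^3\to\Sigma$ that computes
the next content of a cell from the contents of its left neighbor, itself and
its right neighbor. If none of the three carries the head, the cell is
unchanged.

For $p>\ell$ we define a table $T_p$, with columns $0\leq i\leq p$ and rows
$t\geq0$, by
\begin{align*}
  T_p(i,0)&=\sigma_i,\\
  T_p(0,t+1)=T_p(p,t+1)&=\blank,\\
  T_p(i,t+1)&=f\bigl(T_p(i-1,t),T_p(i,t),T_p(i+1,t)\bigr)
     \qquad(0<i<p).
\end{align*}
While the head stays in the cells $1,\dots,p-1$, row $t$ is the configuration
of $M$ at time $t$. If the head steps out, it is absent from the corresponding
row and from all later rows. Therefore
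\begin{equation}\label{eq:table}
  T_p \text{ has an entry in } F
  \quad\text{iff}\quad M \text{ accepts } w \text{ in space } p-1 .
\end{equation}

\subsection{From Tables to Model-Checking MPDSs}

The stack alphabet is the disjoint union
$\Gamma=\Gamma_k\uplus\Sigma\uplus\{\$\}$. Let
$\Delta=\Gamma\setminus\{\$\}$ and $N=\Delta^*\$$. \emph{Every} pair of stack
contents can be written in exactly one way as
\[
  \gamma_1=u_0\,\$\,u_1\,\$\cdots\$\,u_p,\qquad
  \gamma_2=v_0\,\$\,v_1\,\$\cdots\$\,v_r,
\]
with $p,r\geq0$ and $u_i,v_t\in\Delta^*$. For $0\leq i\leq p$ and
$0\leq t\leq r$, the \emph{point} $(i,t)$ is the pair
$(u_i\,\$\cdots\$\,u_p,\ v_t\,\$\cdots\$\,v_r)$. Popping a word of $N$ from
stack~1 leads from $(i,t)$ to $(i+1,t)$, and is possible iff $i<p$. Popping
one from stack~2 leads to $(i,t+1)$, and is possible iff $t<r$.

For $a\in\Sigma$ let
\[
  \Has_a=\dia{\Delta^*a}{2}\Eq_k^2 ,
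\]
and label each point with the set
$\lambda(i,t)=\{a\in\Sigma : \Has_a \text{ holds at } (i,t)\}$. Let $\Phi$ be
the conjunction of the following four tests:
\begin{align*}
  \mathsf{Init} &= \Bigl(\,\bigwedge_{i=0}^{\ell+1}
       \dia{N^i}{1}\Has_{\sigma_i}\Bigr)
       \land \bx{N^{\ell+1}N^*}{1}\Has_\blank ,\\
  \mathsf{Border} &= \bx{N^*}{2}\Bigl(\Has_\blank\land
       \bx{N^*}{1}\bigl(\Has_\blank\lor\dia{N}{1}\top\bigr)\Bigr),\\
  \mathsf{Step} &= \bx{N^*}{2}\bx{N^*}{1}
       \bigwedge_{a_0,a_1,a_2\in\Sigma}
       \Bigl(\bigl(\,\bigwedge_{j=0}^{2}\dia{N^j}{1}\Has_{a_j}\bigr)
       \rightarrow \bx{N}{1}\bx{N}{2}\Has_{f(a_0,a_1,a_2)}\Bigr),\\
  \mathsf{Accept} &= \dia{N^*}{2}\dia{N^*}{1}
       \bigwedge_{a\in\Sigma\setminus F}\neg\Has_a .
\end{align*}
On the pair $(\gamma_1,\gamma_2)$, which is the point $(0,0)$, they say
respectively:
\begin{enumerate}
\item $p>\ell$, and $\sigma_i\in\lambda(i,0)$ for all $i\leq p$.
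\item $\blank\in\lambda(0,t)$ and $\blank\in\lambda(p,t)$ for all $t\leq r$.
\item If $0<i<p$ and $t<r$, and if $a_0\in\lambda(i-1,t)$,
      $a_1\in\lambda(i,t)$ and $a_2\in\lambda(i+1,t)$, then
      $f(a_0,a_1,a_2)\in\lambda(i,t+1)$.
\item $\lambda(i,t)\subseteq F$ for some point $(i,t)$.
\end{enumerate}

\begin{lemma}\label{lem:reduction}
If some pair of stack contents satisfies $\Phi$, then $M$ accepts $w$. If $M$
accepts $w$ in space $E_k$, then some pair of stack contents satisfies $\Phi$.
\end{lemma}

\begin{proof}
Take any pair that satisfies $\Phi$. By conditions 1--3 and induction on $t$,
we have $T_p(i,t)\in\lambda(i,t)$ at every point. By condition 4, some entry
of $T_p$ lies in $F$. So $M$ accepts $w$, by \eqref{eq:table}.

Now suppose that $M$ accepts $w$ in space $E_k$, and let $p=E_k+1>\ell$. By
\eqref{eq:table}, some row $r$ of $T_p$ has an entry in $F$. Since
$|D_k|\geq 2E_k\geq p+1$ by \eqref{eq:count}, we can choose distinct addresses
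$d_0,\dots,d_p\in D_k$. For $i\leq p$ and $t\leq r$ let
\[
  u_i=\code(d_i),\qquad
  v_t=T_p(0,t)\,\code(d_0)\ T_p(1,t)\,\code(d_1)\cdots T_p(p,t)\,\code(d_p).
\]
At the point $(i,t)$, stack~1 shows $d_i$. Popping a word of $\Delta^*a$ from
stack~2 amounts to choosing a $j$ with $T_p(j,t)=a$, after which stack~2 shows
$d_j$. By Lemma~\ref{lem:eq}, the test $\Eq_k^2$ then holds iff $j=i$. Hence
$\lambda(i,t)=\{T_p(i,t)\}$ at every point. Conditions 1--3 now follow from
the definition of $T_p$, and condition 4 from the choice of $r$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
A language in \expspace{k} is the language of a machine $M$ as above that
accepts each of its words in space $\exp_k(n)$, where $n\geq\max(\ell,2)$ is a
fixed polynomial in the input length. Given $w$, we construct $\Phi$. By
Lemma~\ref{lem:reduction}, it is satisfiable iff $M$ accepts $w$.

The test $\Eq_k^2$ has $O(n+k)$ modalities, $\Phi$ contains $O(n+|\Sigma|^3)$
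copies of it, and every automaton involved has $O(n)$ states. So $\Phi$ can be
written down in time polynomial in $n$, $k$ and the size of $M$.

By Lemma~\ref{lem:eq}, each $\Has_a$ has type $(2,k+1)$. Along any branch of
$\Phi$, the modalities outside the tests $\Has_a$ have indices in
$2^*1^*2^*$, and the last of these factors merges with the first factor of
$\Has_a$. So $\Phi$ has type $(2,k+3)$. Lemma~\ref{lem:compile} turns it into
a $(k+4)$-bounded MPDS $A$ and a formula $\alpha$ such that $A\models\alpha$
iff $M$ accepts $w$. \qed
\end{proof}

\paragraph{Observation.}
The reduction is polynomial in $k$ as well as in the input, and its stack
alphabet does not depend on $w$. A context is a special case of a phase, so
the same systems give the lower bound for bounded-phase model checking.
Finally, model checking an EF formula amounts to solving a parity game on the
product of the system with the formula, and this product has the same stack
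operations. The upper bound of \cite{MeWa20} therefore shows that the height
of our tower is optimal up to an additive constant.

\end{document}
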